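\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\title{Finite free convolutions via scalar substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dil}{\mathrm{dil}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\recsum}{\mathbin{{\boxplus}\mkern-3mu{\boxplus}}}

\begin{document}

\begin{abstract}
The three finite free convolutions of Marcus, Spielman, and Srivastava are
expected characteristic polynomials of randomly rotated matrices. We deduce all
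three identities from one short lemma: inside an expected determinant, a random
matrix which is invariant under signed permutations may be replaced by formal
scalars. The proof treats the unitary, orthogonal, and hyperoctahedral groups at
once, applies to arbitrary complex matrices, and computes no moments of Haar
measure. We also prove in a few lines that these groups have the quadrature
property of Campbell and Yin, and we correct the statement that this property
alone implies the convolution formulae.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following three operations, which A.~Marcus,
D.~A.~Spielman, and N.~Srivastava connected with random matrices in \cite{MSS}.

\begin{defn}[{\cite[Definitions 1.1 \& 1.4 \& 1.7]{MSS}}]
\label{def:Convolutions}
Let
\[ p(x)=\sum_{i=0}^d x^{d-i}(-1)^i a_i
   \quad\text{and}\quad
   q(x)=\sum_{j=0}^d x^{d-j}(-1)^j b_j , \]
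and for $i,j\geq 0$ with $i+j\leq d$ put
\[ w_{ij}:=\frac{(d-i)!\,(d-j)!}{d!\,(d-i-j)!}
   =\binom{d-i}{j}\bigg/\binom{d}{j}. \]
The \emph{symmetric additive}, \emph{symmetric multiplicative}, and
\emph{asymmetric additive} convolutions are, in this order,
\begin{align*}
p(x)\boxplus_d q(x)
  &:=\sum_{i+j\leq d}x^{d-i-j}(-1)^{i+j}\,w_{ij}\,a_ib_j,\\
p(x)\boxtimes_d q(x)
  &:=\sum_{j=0}^d x^{d-j}(-1)^j\binom{d}{j}^{-1}a_jb_j,\\
p(x)\recsum_d q(x)
  &:=\sum_{i+j\leq d}x^{d-i-j}(-1)^{i+j}\,w_{ij}^2\,a_ib_j.
\end{align*}
\end{defn}

For $A\in M_d(\bC)$ write
\[ c_x(A)=\det(xI-A)=\sum_{k=0}^d x^{d-k}(-1)^k\sfe_k(A). \]
Let $U_d$, $O_d$, and $S_d$ be the groups of $d\times d$ unitary, orthogonal, and
permutation matrices. Let $H_d^s$ be the group of matrices with exactly one
non-zero entry in each row and column, this entry being an $s$-th root of unity
(any number of modulus one if $s=\infty$). Both $U_d$ and $O_d$ contain the group
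$H_d^2$ of signed permutation matrices, so the following theorem applies to
$U_d$, to $O_d$, and to every $H_d^s$ with $s\geq 2$.

\begin{thm}
\label{thm:Convolution}
Let $G\leq U_d$ be a compact subgroup containing $H_d^s$ for some
$2\leq s\leq\infty$, and let $U,V$ be independent and Haar distributed in $G$.
For all $A,B\in M_d(\bC)$,
\begin{enumerate}
\item $\bE\, c_x(A+UBU^*)=c_x(A)\boxplus_d c_x(B)$;
\item $\bE\, c_x(AUBU^*)=c_x(A)\boxtimes_d c_x(B)$;
\item $\bE\, c_x\big((A+UBV)(A+UBV)^*\big)=c_x(AA^*)\recsum_d c_x(BB^*)$.
\end{enumerate}
\end{thm}

These formulae are due to \cite{MSS}, and to Hall, Puder, and Sawin \cite{HPS} for
more general groups. They contain Theorem~1.2 of J.~Campbell and Z.~Yin \cite{CY},
together with its orthogonal and hyperoctahedral versions. Our contribution is the
proof.

The proof in \cite[Section 2]{MSS} computes the covariances of all minors of $U$
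(\emph{minor-orthogonality}) and inserts them into the expansions for minors of
sums and products. The proof in \cite{CY} uses Weingarten calculus, characters,
and zonal spherical functions. Marcus \cite{M20} later derived the three formulae
from two multivariate convolution theorems, one resting on mixed discriminants and
the other on minor-orthogonality and a binomial identity.

Here we show, by symmetry alone, that the random matrix can be replaced by formal
scalars, at the cost of replacing $\bE$ by a linear functional $L$ which does not
depend on $A$. With $p$ the polynomial attached to $A$, the three expectations
become
\[ L\big[p(x-t)\big],\qquad L\big[c_x(tA)\big],\qquad
   L\big[p\big((x-t_1)(1-t_2)\big)\big]. \]
The functional is read off from the polynomial attached to $B$, and the binomial
theorem finishes the proof. We need no moments of $U$, no explicit expansion of
the minors of a sum, and no diagonalization. The saving is largest in part (3),
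which becomes the computation for part (1) carried out in two variables. This also
explains why its weights are the squares $w_{ij}^2$.

Several ingredients come from earlier work. Using signs to annihilate minors and
permutations to equalize them is the idea of \cite[Section 2.1]{MSS}, where it is
applied to pairs of minors of $U$. The one-block case of our
Lemma~\ref{lem:Substitution} amounts to the formula for the expected minors of
$UBU^*$ which is deduced from minor-orthogonality in \cite[Section 2.2]{MSS}. In
that case $L$ agrees, up to degree $d$, with expectation against Marcus's
$U$-transform \cite[Section 3]{M21}. There the scalar description is derived from
the coefficient formulae, whereas we obtain it directly from the matrices. The
Hermitian dilation is used for part (3) in \cite[Section 7.3]{CY}, and the
polynomial $p(xy)$ appears in the theory of the rectangular convolution
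\cite{GM,G}.

Campbell and Yin organize their proof around the following notion.

\begin{defn}[{\cite[Definition 1.3]{CY}}]
For a compact subgroup $G\leq U_d$, an integer $0\leq k\leq d$, and a map
$\bfp:[k]\to[d]$, set
\[ Q(\bfp):=\sum_{\sigma\in S_k}\sgn(\sigma)\int_G
   \prod_{i=1}^k u_{i\bfp(i)}\overline{u_{\sigma(i)\bfp(i)}}\,dU . \]
Then $G$ has the \emph{quadrature property} if, for every $k$, we have
$Q(\bfp)=(d-k)!/d!$ for injective $\bfp$ and $Q(\bfp)=0$ for all other $\bfp$.
\end{defn}

Their main result \cite[Theorem 1.4]{CY} is that $U_d$, $O_d$, and the groups
$H_d^s$ have this property. All three cases are covered by the next theorem, whose
proof is independent of Theorem~\ref{thm:Convolution}.

\begin{thm}
\label{thm:Quadrature}
Every compact subgroup $G\leq U_d$ containing $S_d$ has the quadrature property.
\end{thm}

Finally, \cite[Theorem 1.5]{CY} asserts the convolution formulae for every group
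with the quadrature property. In that generality the assertion is false, as the
group $S_2$ shows (Example~\ref{ex:Counter}). Theorem~\ref{thm:Convolution} gives
its conclusion for all the groups listed in \cite[Theorem 1.4]{CY}, and
Proposition~\ref{prop:Exact} extends our proof to every compact group for which
that conclusion is true.

Section~\ref{sec:Prelim} records two facts about determinants, and
Section~\ref{sec:Quadrature} proves Theorem~\ref{thm:Quadrature}. The substitution
lemma is in Section~\ref{sec:Substitution}, and Theorem~\ref{thm:Convolution} is
deduced from it in Section~\ref{sec:Convolution}. Section~\ref{sec:Other}, which
the main proofs do not use, deals with \cite[Theorem 1.5]{CY}.

\section{Preliminaries}
\label{sec:Prelim}

Write $[n]=\{1,\ldots,n\}$. For an $n\times n$ matrix $Y$ and subsets
$S,T\subseteq[n]$ of equal size, $[Y]_{S,T}$ denotes the minor with rows $S$ and
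columns $T$. The empty minor is $1$. The \emph{dilation} of $M\in M_d(\bC)$ is
\[ \dil(M):=\begin{pmatrix}0&M\\ M^*&0\end{pmatrix}. \]
The letters $x$ and $y$ stand for arbitrary complex numbers.

\begin{lem}
\label{lem:Det}
\leavevmode
\begin{enumerate}
\item For $C,D\in M_n(\bC)$, the determinant $\det(C-DY)$ is a linear combination
of the minors of $Y$, with coefficients depending only on $C$ and $D$.
\item For $M\in M_d(\bC)$, we have
$\det\big((xI\oplus yI)-\dil(M)\big)=c_{xy}(MM^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the Cauchy--Binet formula to
\[ C-DY=\begin{pmatrix}C&-D\end{pmatrix}\begin{pmatrix}I\\ Y\end{pmatrix}. \]
Each $n\times n$ minor of the second factor is a minor of $Y$ up to a fixed sign,
by expansion along the rows taken from $I$. For (2), if $y\neq0$ then the Schur
complement formula gives $y^d\det(xI-y^{-1}MM^*)=\det(xyI-MM^*)$. The case $y=0$
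follows by continuity.
\end{proof}

\section{The quadrature property}
\label{sec:Quadrature}

It is enough to see that the numbers $Q(\bfp)$ vanish for non-injective $\bfp$,
agree for injective $\bfp$, and add up to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:Quadrature}]
Summing over $\sigma$ inside the integral gives
\begin{equation}
\label{eq:Q}
Q(\bfp)=\int_G\overline{\det\big(u_{i\bfp(j)}\big)_{i,j\in[k]}}\;
\prod_{i=1}^k u_{i\bfp(i)}\,dU .
\end{equation}
If $\bfp$ is not injective, the determinant has two equal columns, so $Q(\bfp)=0$.
Since $S_d\leq G$, permuting the columns of $U$ preserves Haar measure, so $Q$
takes the same value on all $d!/(d-k)!$ injective maps. Lastly, $UU^*=I$ gives
\[ \sum_{\bfp:[k]\to[d]}Q(\bfp)
   =\sum_{\sigma\in S_k}\sgn(\sigma)\int_G\prod_{i=1}^k(UU^*)_{i\sigma(i)}\,dU
   =1 . \]
Hence the common value is $(d-k)!/d!$.
\end{proof}

\section{Scalar substitution}
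\label{sec:Substitution}

The non-principal minors of a scalar matrix $tI$ vanish, and its principal minors
depend only on their size. Invariance under signed permutations forces the same
pattern on the expected minors of a random matrix. We state the consequence for
$r$ blocks, and will use it with $r=1$ and $r=2$.

\begin{lem}
\label{lem:Substitution}
Let $2\leq s\leq\infty$, and let $Y$ be a bounded random $rd\times rd$ matrix whose
distribution is invariant under conjugation by $h_1\oplus\cdots\oplus h_r$ for all
$h_1,\ldots,h_r\in H_d^s$. Put $\Delta:=t_1I_d\oplus\cdots\oplus t_rI_d$, where
$t_1,\ldots,t_r$ are indeterminates. Then there is a linear functional
$L:\bC[t_1,\ldots,t_r]\to\bC$ such that
\[ \bE\det(C-DY)=L\big[\det(C-D\Delta)\big]
   \qquad\text{for all } C,D\in M_{rd}(\bC). \]
\end{lem}

\begin{proof}
By (1) in Lemma~\ref{lem:Det}, it suffices to find $L$ such that
\begin{equation}
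\label{eq:Minors}
\bE\,[Y]_{S,T}=L\big[[\Delta]_{S,T}\big]
\qquad\text{whenever } |S|=|T|.
\end{equation}

Suppose $S\neq T$, and pick $i\in S\setminus T$. Since $s\geq2$, we may conjugate
$Y$ by a diagonal matrix with some $\zeta\neq1$ in position $i$ and $1$ elsewhere,
without changing its distribution. This multiplies $[Y]_{S,T}$ by $\zeta$, so
$\bE\,[Y]_{S,T}=0$. Also $[\Delta]_{S,T}=0$, as its row $i$ is zero. Thus
\eqref{eq:Minors} holds for any $L$.

Suppose $S=T$. Then $[\Delta]_{S,S}=t_1^{k_1}\cdots t_r^{k_r}$, where $k_m$ is the
number of elements of $S$ in the $m$-th block. Two sets with the same monomial
differ by a permutation preserving each block, so they have the same value of
$\bE\,[Y]_{S,S}$. Define $L[t_1^{k_1}\cdots t_r^{k_r}]$ to be this value, and let
$L$ vanish on monomials with an exponent greater than $d$.
\end{proof}

\section{Convolution formulae}
\label{sec:Convolution}

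Let $G$, $U$, and $V$ be as in Theorem~\ref{thm:Convolution}. Throughout, $a_i$
and $b_j$ are the coefficients of $p$ and $q$ as in
Definition~\ref{def:Convolutions}.

\subsection{Symmetric additive convolution}

Put $p(x)=c_x(A)$ and $q(x)=c_x(B)$. Since $hU$ is distributed as $U$ for
$h\in G$, Lemma~\ref{lem:Substitution} applies to $Y=UBU^*$, with $r=1$ and
$\Delta=tI$. Taking $C=xI$ and $D=I$ gives $q(x)=L[(x-t)^d]$, that is,
\begin{equation}
\label{eq:Moments}
L[t^j]=\binom{d}{j}^{-1}b_j\qquad(0\leq j\leq d).
\end{equation}

\begin{proof}[Proof of (1) in Theorem~\ref{thm:Convolution}]
Take $C=xI-A$ and $D=I$. By the binomial theorem and \eqref{eq:Moments},
\begin{align*}
\bE\,c_x(A+UBU^*)=L\big[p(x-t)\big]
&=\sum_{i=0}^d(-1)^ia_i\,L\big[(x-t)^{d-i}\big]\\
&=\sum_{i+j\leq d}x^{d-i-j}(-1)^{i+j}\,w_{ij}\,a_ib_j. \qedhere
\end{align*}
\end{proof}

\subsection{Symmetric multiplicative convolution}

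We keep the same $p$, $q$, and $L$.

\begin{proof}[Proof of (2) in Theorem~\ref{thm:Convolution}]
Take $C=xI$ and $D=A$. Then
\[ \bE\,c_x(AUBU^*)=L\big[c_x(tA)\big]=\sum_{j=0}^d x^{d-j}(-1)^ja_j\,L[t^j], \]
which is $p(x)\boxtimes_d q(x)$ by \eqref{eq:Moments}.
\end{proof}

\subsection{Asymmetric additive convolution}

Now put $p(x)=c_x(AA^*)$ and $q(x)=c_x(BB^*)$, and let $Y=\dil(UBV)$. For
$g,h\in G$, conjugation by $g\oplus h$ turns $Y$ into $\dil(gUBVh^*)$, which has
the same distribution. So Lemma~\ref{lem:Substitution} applies with $r=2$, and
gives a functional $L$ on $\bC[t_1,t_2]$ which does not depend on $A$.

\begin{proof}[Proof of (3) in Theorem~\ref{thm:Convolution}]
Take $C=(xI\oplus yI)-\dil(A)$ and $D=I_{2d}$. Evaluating both determinants by (2)
in Lemma~\ref{lem:Det}, we obtain
\begin{equation}
\label{eq:TwoBlocks}
\bE\,c_{xy}\big((A+UBV)(A+UBV)^*\big)=L\big[p\big((x-t_1)(y-t_2)\big)\big].
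\end{equation}
For $A=0$ this reads $q(xy)=L[(x-t_1)^d(y-t_2)^d]$. Comparing the coefficients of
$x^{d-j}y^{d-l}$ gives
\[ L\big[(-t_1)^j(-t_2)^l\big]=\delta_{jl}\,(-1)^j\binom{d}{j}^{-2}b_j
   \qquad(0\leq j,l\leq d). \]
For general $A$, by the binomial theorem, the right side of \eqref{eq:TwoBlocks}
is therefore
\[ \sum_{i=0}^d(-1)^ia_i\,L\big[(x-t_1)^{d-i}(y-t_2)^{d-i}\big]
   =\sum_{i+j\leq d}(xy)^{d-i-j}(-1)^{i+j}\,w_{ij}^2\,a_ib_j . \]
Setting $y=1$ completes the proof.
\end{proof}

\section{Quadrature for other groups}
\label{sec:Other}

Both main theorems are now proved. It remains to discuss \cite[Theorem 1.5]{CY},
which states that the quadrature property implies (1) and (2) of
Theorem~\ref{thm:Convolution} for normal $A,B$, and (3) for all $A,B$. Each of the
three implications fails.

\begin{exmp}
\label{ex:Counter}
Let $d=2$ and $A=B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The
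group $G=S_2=\{I,A\}$ has the quadrature property by
Theorem~\ref{thm:Quadrature}. Here $UBU^*=A$, and $UBV$ is uniform on $\{I,A\}$.
Hence
\begin{gather*}
\bE\,\sfe_2(A+UBU^*)=-4,\qquad \bE\,\sfe_1(AUBU^*)=2,\\
\bE\,\sfe_1\big((A+UBV)(A+UBV)^*\big)=\tfrac12(4+8)=6 .
\end{gather*}
The convolution formulae would give $-2$, $0$, and $4$.
\end{exmp}

The argument in \cite{CY} begins by reducing to diagonal matrices, and this uses
invariance of Haar measure under unitaries which need not lie in $G$. For matrices
which are already diagonal, the two symmetric formulae do follow from the
quadrature property, and only its case $k=d$ is needed.

\begin{prop}
If $G$ has the quadrature property, then (1) and (2) in
Theorem~\ref{thm:Convolution} hold for $A=\diag(\alpha_1,\ldots,\alpha_d)$ and
$B=\diag(\beta_1,\ldots,\beta_d)$.
\end{prop}

\begin{proof}
Factor $U^*$ out on the right. The characteristic polynomial becomes
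\[ \overline{\det U}\,\det(m_{ij}u_{ij})_{i,j\in[d]}, \]
with $m_{ij}=x-\alpha_i-\beta_j$ in (1) and $m_{ij}=x-\alpha_i\beta_j$ in (2). By
the Leibniz formula and \eqref{eq:Q}, its expectation is
$\sum_{\pi}Q(\pi)\prod_i m_{i\pi(i)}$, where $\pi$ runs over the permutations of
$[d]$. We have $Q(\pi)=1/d!$ both for $G$ and for $U_d$, so the claim follows from
Theorem~\ref{thm:Convolution} for $U_d$.
\end{proof}

For the full conclusion, the correct hypothesis is the condition on exterior
powers from \cite{HPS}. The criterion is known (see the discussion in
\cite[Section 1.2]{MSS}). We include it to show that scalar substitution reaches
every group for which the three formulae hold.

\begin{prop}
\label{prop:Exact}
For a compact subgroup $G\leq U_d$, the following are equivalent:
\begin{enumerate}
\item[(a)] all three formulae of Theorem~\ref{thm:Convolution} hold for all $A,B$;
\item[(b)] formula (3) holds for $A=B=I$;
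\item[(c)] the representations $\Lambda^0\bC^d,\ldots,\Lambda^d\bC^d$ of $G$ are
irreducible and pairwise inequivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (a) implies (b). Assume (b). Since $UV$ is Haar distributed, the constant
term of (3) gives $\bE\,|\det(I+U)|^2=d+1$. Now $\det(I+U)$ is the character of
$\bigoplus_{k=0}^d\Lambda^k\bC^d$, so the squares of the multiplicities of the
irreducible constituents add up to $d+1$. As there are $d+1$ non-zero summands,
(c) follows.

Assume (c). Each matrix $Y$ in Section~\ref{sec:Convolution} has a distribution
invariant under conjugation by $G^r$. Its minors are the entries of the induced
operator $\Lambda Y$ on
\[ \Lambda(\bC^{rd})=\bigoplus_{0\leq k_1,\ldots,k_r\leq d}
   \Lambda^{k_1}\bC^d\otimes\cdots\otimes\Lambda^{k_r}\bC^d . \]
These summands are irreducible and pairwise inequivalent representations of $G^r$,
and $\bE\,\Lambda Y$ commutes with $G^r$. By Schur's lemma it acts on each summand
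by a scalar, which we take as $L[t_1^{k_1}\cdots t_r^{k_r}]$. Since $\Lambda\Delta$
acts on that summand by $t_1^{k_1}\cdots t_r^{k_r}$, we get \eqref{eq:Minors}, and
with it the conclusion of Lemma~\ref{lem:Substitution}. The computations of
Section~\ref{sec:Convolution} now give (a).
\end{proof}

\end{document}
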